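\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\title[A Short Proof of Finiteness for Commuting Squares]{A Short Proof of Finiteness for Commuting Squares and Quantitative Ocneanu Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
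\begin{abstract}
Hall and Nicoar\u a proved that a tracial matrix algebra of dimension $D\ge2$ is the upper-right corner of at most $(3D)^{25D}$ commuting squares with spanning relative commutant, up to isomorphism. They deduced an explicit form of Ocneanu's finiteness theorem. We give a shorter proof of both results, which lowers the bound to $(3D)^{6D}$. A completely positive map of norm $1-\lambda$, where $\lambda$ is the trace of the Jones projection, shows that the trivial deformations of such a square fill out a connected component of a determinantal variety. Finiteness, isolation and the bound all follow by counting components.
\end{abstract}
\maketitle

\section{Introduction}

Commuting squares go back to two papers of Popa from 1983 \cite{MaxInj,Orth}. They have since become the standard finite-dimensional data for constructing and classifying subfactors \cite{GHJ,Po}. In this paper a matrix algebra is a finite-dimensional $C^*$-algebra, its subalgebras are understood to be unital and self-adjoint, and $X\cdot Y$ is the linear span of the products $xy$. Given a matrix algebra $P$ with a faithful normalized trace $\tau$, we write $E_X$ for the $\tau$-preserving expectation onto a subalgebra $X$, and $\U(X)$ for the unitary group of $X$. A diagram of subalgebras
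\begin{equation}\label{eq:square}
 \mathcal C=\left(\begin{array}{ccc}
 B&\subset&P\\ \cup&&\cup\\ A&\subset&C
 \end{array},\,\tau\right)
\end{equation}
is a \emph{commuting square} if $E_BE_C=E_A$, which forces $A=B\cap C$. It is \emph{nondegenerate} if $B\cdot C=P$, or equivalently $C\cdot B=P$. Two squares are \emph{isomorphic} if some trace-preserving $*$-isomorphism of the largest algebras matches the corners.

We always assume that $\tau$ is a Markov trace for $B\subset P$. This means that it extends to a faithful trace on the basic construction $P_1=\langle P,e\rangle$, with $E_P(e)=\lambda1$ for some $\lambda>0$. Here $e$ is the projection of $L^2(P,\tau)$ onto $B$. Put
\[
 C_1=\langle C,e\rangle,\qquad R=B'\cap C_1 .
\]

\begin{definition}[Hall and Nicoar\u a \cite{HN}]
The square $\mathcal C$ has a \emph{spanning relative commutant} if
\begin{equation*}\tag{SRC}\label{eq:src}
 R\cdot C=C_1 .
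\end{equation*}
A nondegenerate commuting square with this property will be called an \emph{SRC square}.
\end{definition}

The algebras $A,B,C,P,C_1,R$ are denoted $Q_{-1},P_{-1},Q_0,P_0,Q_1,R_1$ in \cite{HN}. That paper also requires the Markov property for $A\subset C$, which we shall not need. It shows that, when the columns of $\mathcal C$ generate a subfactor, SRC holds exactly if that subfactor has depth at most two. Its main theorem, which extends a result of Nicoar\u a \cite{Ni}, is the following.

\begin{theorem}[Hall--Nicoar\u a]\label{th:fin}
\textup{(i)} Let $\mathcal C$ be a nondegenerate commuting square, not assumed to satisfy SRC, and let $u_m\to1$ in $\U(P)$. Suppose that, for every $m$, replacing $C$ by $u_mCu_m^*$ gives a commuting square $\mathcal C_m$ satisfying SRC. Then $\mathcal C_m$ is isomorphic to $\mathcal C$ for all large $m$.

\smallskip
\textup{(ii)} The SRC squares with a given upper-right corner $(P,\tau)$ fall into finitely many isomorphism classes. In particular, so do those with given corners, trace and inclusion matrices. For each $D$, the same is true of the SRC squares with $\dim P\le D$ and $Z(B)\cap Z(P)=\C1$.
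\end{theorem}

The proof in \cite{HN} begins with \textup{(i)}, where the limiting square is not known to satisfy SRC. For each $\mathcal C_m$ it constructs a specially weighted expectation $P_1\to P$ by means of a reflected commuting square. It then normalizes the $u_m$, lifts them to $P_1$, and extracts limits of both the relative commutants and the weighted expectations. Compactness gives \textup{(ii)}, and a further argument, which expresses SRC by polynomial equations, gives an explicit bound.

We work at a single SRC square instead. The algebra $R$ consists of the $B$-bimodule maps of $P$ that preserve $C$. Replacing $C$ by $uCu^*$ in this description defines a vector space $R(u)$ for every $u\in\U(P)$, whether or not $u$ gives a commuting square. We show that the connected component of $1$ in
\begin{equation}\label{eq:variety-intro}
 \{u\in\U(P):\dim R(u)\ge\dim R\}
\end{equation}
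is $\U(B)\,\U(B'\cap P)\,\U(C)\,\U(C'\cap P)$. The point is to prove that every tangent direction $h$ belongs to
\begin{equation}\label{eq:gauge}
 \cG=B+(B'\cap P)+C+(C'\cap P).
\end{equation}
We do this by averaging $h$ over an arbitrary Pimsner--Popa basis of $R$ and discarding the term contributed by the Jones projection. This leaves the class of $h$ modulo $\cG$ unchanged and multiplies its norm by at most $1-\lambda$, so the class is zero. The contraction takes the place of the weighted expectations, and no lifting is required. Since \eqref{eq:variety-intro} is defined by the vanishing of minors, Milnor's theorem \cite{Mil} now gives \textup{(ii)} together with a bound. Part \textup{(i)} follows from finiteness because conjugacy classes are compact. Thus Milnor's theorem, used in \cite{HN} for the bound only, serves here for the qualitative statement too.

As in \cite{HN}, one obtains a finiteness theorem for subfactors. Let $N=M_{-1}\subset M=M_0\subset M_1\subset\cdots$ be the Jones tower of a finite-index inclusion of $\mathrm{II}_1$ factors. Its \emph{standard invariant} is the system of algebras $M_i'\cap M_j$, together with the trace and the Jones projections.

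\begin{theorem}[Ocneanu]\label{th:oc}
Up to isomorphism, only finitely many standard invariants have a given finite rooted principal graph $\Gamma$.
\end{theorem}

Hall and Nicoar\u a apply Theorem~\ref{th:fin} to a standard commuting square of a depth-two inclusion $N\subset M_{\ell-1}$, and return to $N\subset M$ by Jones's reduction theorem. In Section~\ref{sec:oc} we group the levels of the tower in the horizontal direction only, which makes the reduction step unnecessary.

\subsection*{Quantitative estimates}
For $D\ge2$, Theorem~\ref{th:quant-squares} bounds the number of classes in Theorem~\ref{th:fin}\,\textup{(ii)} by $(3D)^{6D}$ when $\dim P\le D$. The corresponding bound in \cite{HN} is $(3D)^{25D}$. Theorem~\ref{th:quant-graph} gives the same estimate for Theorem~\ref{th:oc}. There $D$ is the number of closed walks of length $4\ell+2$ at the root of $\Gamma$, and $\ell$ is the largest odd distance from the root. The walks in \cite{HN} have length $6\ell$.

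\subsection*{Related work}
The study of a sequence of commuting squares through its limiting direction, modulo four algebras as in \eqref{eq:gauge}, is due to Nicoar\u a \cite{N06}. He considered functions of the form $u\mapsto\dim(X\cap uYu^*)$ in \cite{Ni}. From \cite{HN} we take the plan of differentiating elements of $R$, averaging, and projecting back to $P$, as well as the use of Milnor's theorem and of grouped levels. Identity \eqref{eq:quasibasis} is a form of the depth-two quasibasis identity of Kadison and Szlach\'anyi \cite{KS}. Obtaining a contraction by splitting off a multiple of an expectation is modeled on Doeblin's argument for Markov chains.

The passage from infinitesimal rigidity to open orbits is classical \cite{Weil}. It underlies the finiteness theorems of \c Stefan \cite{St} and of Etingof, Nikshych and Ostrik \cite{ENO}, the latter being the cohomological form of Ocneanu rigidity. Azzouz, Ghosh and Palcoux \cite{AGP} combine it with B\'ezout estimates to count separable algebra objects. Bisch and Nicoar\u a \cite{BN} prove finiteness for connected commuting squares of bounded dimension and bounded depth, with Ocneanu rigidity as an input. Our proofs use none of these finiteness theorems, and no result of \cite{HN}.

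\section{The relative commutant and a contraction}\label{sec:contraction}

Fix an SRC square \eqref{eq:square}, and let $\End(P)$ be the algebra of all linear operators on $L^2(P,\tau)$. We identify $x\in P$ with left multiplication by $x$, write $\rho(x)$ for right multiplication, and put $\ad x=x-\rho(x)$. For $T\in\End(P)$, the notation $T(x)$ means the value of $T$ at $x$, whereas $Tx$ is a product of operators. Recall that $P_1=\spn PeP$ is the algebra of right $B$-linear maps of $P$ \cite[Ch.~2]{GHJ}. In particular
\begin{equation}\label{eq:pull}
 Txe=T(x)e\qquad(T\in P_1,\ x\in P).
\end{equation}
Every inclusion $X\subset Y$ of matrix algebras with a faithful trace has a \emph{Pimsner--Popa basis} \cite{PP86}, that is, a finite family $(y_i)$ in $Y$ with $y=\sum_i y_iE_X(y_i^*y)$ for all $y\in Y$. Indeed, the Jones projection $e_X$ has central support $1$ in $\langle Y,e_X\rangle$. Hence $1=\sum_i v_iv_i^*$ for some partial isometries $v_i=v_ie_X$, and $v_i=y_ie_X$ as in \eqref{eq:pull}.

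Consider the two algebras
\[
 \cB=B'\cap P_1,\qquad \cS=\{T\in\End(P):T(C)\subset C\}.
\]
The first consists of the $B$-bimodule maps of $P$. The second is in general not self-adjoint. Neither depends on the trace.

\begin{lemma}\label{le:psi}
We have $R=\cB\cap\cS$. Moreover, $E_P:P_1\to P$ extends to a linear map $\Psi:\End(P)\to P$ such that
\[
 \Psi(\cB)\subset B'\cap P,\qquad \Psi(\cS)\subset C,\qquad \Psi(\rho(P))\subset C'\cap P .
\]
\end{lemma}

\begin{proof}
Let $(c_j)$ be a Pimsner--Popa basis of $C$ over $A$. As $E_B=E_A$ on $C$, the right $B$-linear map $\sum_j c_jec_j^*$ is the identity on $C$, hence on $C\cdot B=P$. Conjugating by $v\in\U(C)$ and using \eqref{eq:pull}, we get
\begin{equation}\label{eq:expand}
 T=\sum_j T(vc_j)\,e\,(vc_j)^*\qquad(T\in P_1).
\end{equation}
Thus $P_1\cap\cS\subset C_1$. The reverse inclusion holds because $C$ and $e$ lie in $\cS$. Therefore $R=\cB\cap\cS$.

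Using normalized Haar measure, define
\[
 \Psi(T)=\lambda\int_{\U(C)}\sum_j T(vc_j)(vc_j)^*\,dv\qquad(T\in\End(P)).
\]
By \eqref{eq:expand}, $\Psi$ agrees with $E_P$ on $P_1$, so it maps $\cB$ into $B'\cap P$. The inclusion $\Psi(\cS)\subset C$ is clear from the formula. Finally, $\Psi(\rho(p))=\lambda\int v\big(\sum_j c_jpc_j^*\big)v^*\,dv$ commutes with $C$.
\end{proof}

The next lemma is the only place where SRC is used.

\begin{lemma}\label{le:theta}
There are $s_1,\dots,s_n\in R$ with $\sum_i s_is_i^*=1-e$ such that the map
\[
 \Theta(T)=eTe+\sum_i s_iTs_i^*\qquad(T\in\End(P))
\]
satisfies $\Theta(\rho(p))=\rho(E_B(p))$ for all $p\in P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:psi}, $E_P$ maps $R$ into its subalgebra $R_0=B'\cap C$, so $E_P=E_{R_0}$ on $R$. Let $(m_i)$ be a Pimsner--Popa basis of $R$ over $R_0$. The identity
\[
 y=\sum_i m_iE_P(m_i^*y)
\]
holds for $y\in R$, hence for $y\in R\cdot P$. By SRC, $R\cdot P=C_1\cdot P$. This space contains $CeBP=CBeP$, so it is all of $P_1$.

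Take $y=xe$ with $x\in P$. Then $E_P(m_i^*y)=\lambda\, m_i^*(x)$ by \eqref{eq:pull}. Evaluating both sides of the identity at $p\in P$ gives $xE_B(p)=\lambda\sum_i m_i\big(m_i^*(x)\,p\big)$. Since $x$ is arbitrary, this says that
\begin{equation}\label{eq:quasibasis}
 \lambda\sum_i m_i\,\rho(p)\,m_i^*=\rho(E_B(p)).
\end{equation}
Put $s_i=\lambda^{1/2}(1-e)m_i$, which lies in $R$ because $e\in R$. As $e$ commutes with $\rho(B)$, we obtain
\[
 \sum_i s_i\rho(p)s_i^*=(1-e)\rho(E_B(p)).
\]
Setting $p=1$ gives the first assertion. Adding $e\rho(p)e=e\rho(E_B(p))$ gives the second.
\end{proof}

\begin{proposition}\label{pr:tangent}
An element $h\in P$ satisfies
\begin{equation}\label{eq:tangent}
 [r,\ad h]\in\cB+\cS\qquad\text{for all }r\in R
\end{equation}
if and only if it belongs to the space $\cG$ of \eqref{eq:gauge}.
\end{proposition}

\begin{proof}
If $h\in B$, then $\ad h$ commutes with $R$. If $h\in B'\cap P$, then $\ad h\in\cB$. If $h$ lies in $C$ or in $C'\cap P$, then $\ad h\in\cS$. Since $R=\cB\cap\cS$, every element of $\cG$ satisfies \eqref{eq:tangent}.

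Conversely, suppose that $h$ satisfies \eqref{eq:tangent}. Then so does every element of $h+\cG$, and we may assume that $h$ has the least operator norm in this coset. The space $\cB+\cS$ is stable under multiplication by $R$, and $e+\sum_i s_is_i^*=1$. Hence
\[
 \Theta(\ad h)-\ad h=[e,\ad h]\,e+\sum_i[s_i,\ad h]\,s_i^*\ \in\ \cB+\cS .
\]
Since $\Theta$ preserves $\rho(P)$, it follows that $\Theta(h)-h\in\cB+\cS+\rho(P)$. Apply $\Psi$, noting that $\Theta(h)\in P_1$ and $E_P(ehe)=\lambda E_B(h)$. Lemma~\ref{le:psi} gives
\[
 \lambda E_B(h)+\Phi(h)-h\in\cG,\qquad\text{where}\quad \Phi(x)=E_P\Big(\sum_i s_ixs_i^*\Big).
\]
The first term belongs to $B\subset\cG$, so $\Phi(h)\in h+\cG$. But $\Phi:P\to P$ is completely positive, and $\Phi(1)=E_P(1-e)=(1-\lambda)1$. By minimality,
\[
 \|h\|\le\|\Phi(h)\|\le(1-\lambda)\|h\| .
\]
Thus $h=0$, and the coset is $\cG$.
\end{proof}

\section{Finiteness and isolation for SRC squares}\label{sec:finiteness}

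For any two subalgebras $B,C$ of a matrix algebra $P$, let $\cB$ be the algebra of $B$-bimodule maps of $P$ and let $\cS$ be the algebra of linear maps preserving $C$. Write $\Ad u$ for the operator $x\mapsto uxu^*$, and put
\begin{gather*}
 R(u)=\{T\in\cB:(\Ad u^*)\,T\,(\Ad u)\in\cS\},\\
 V_d(B,C)=\{u\in\U(P):\dim R(u)\ge d\}.
\end{gather*}
The sets $G_B=\U(B)\,\U(B'\cap P)$ and $G_C=\U(C)\,\U(C'\cap P)$ are compact connected groups normalizing $B$ and $C$, respectively. For $g\in G_B$ and $k\in G_C$, the operator $\Ad g$ normalizes $\cB$ and $\Ad k$ normalizes $\cS$. Therefore $R(guk)=(\Ad g)R(u)(\Ad g^*)$, and each $V_d(B,C)$ is a union of double cosets $G_BuG_C$.

Call $(B,C)$ an \emph{SRC pair} if some trace on $P$ makes \eqref{eq:square}, with $A=B\cap C$, an SRC square. In that case $R(1)=R$ by Lemma~\ref{le:psi}.

\begin{theorem}\label{th:component}
Let $(B,C)$ be an SRC pair and let $d=\dim R$. The connected component of $1$ in $V=V_d(B,C)$ is $G_BG_C$.
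\end{theorem}

\begin{proof}
The set $G_BG_C$ is compact, connected and contained in $V$, so we need only show that it is open in $V$. As it is an orbit of $G_B\times G_C$, it suffices to show that it contains a neighborhood of $1$ in $V$. Suppose it does not.

Let $W$ be the space of self-adjoint elements of $P$ orthogonal to $\cG$. Consider the map
\[
 (b,b',h,c,c')\longmapsto \exp(ib)\exp(ib')\exp(ih)\exp(ic)\exp(ic')\in\U(P),
\]
where $h\in W$ and $b,b',c,c'$ are self-adjoint elements of the four summands of \eqref{eq:gauge}. Its differential at $0$ is onto, so it takes neighborhoods of $0$ to neighborhoods of $1$. Since $V\setminus G_BG_C$ is a union of double cosets accumulating at $1$, there are nonzero $h_n\to0$ in $W$ with $u_n=\exp(ih_n)\in V$. Put $t_n=\|h_n\|$ and $\alpha_n=\Ad u_n=\exp(i\ad h_n)$.

Choose $d$ elements of $R(u_n)$ that are orthonormal for the Hilbert--Schmidt inner product. Along a subsequence these converge, and $h_n/t_n$ converges to some $h\in W$ of norm one. The $d$ limits are orthonormal and lie in $\cB\cap\cS=R$, so they form a basis of $R$. Hence every $r\in R$ is a limit of elements $r_n\in R(u_n)$. Then
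\[
 \frac{\alpha_n^{-1}r_n\alpha_n-r_n}{it_n}
 =\alpha_n^{-1}\Big[r_n,\frac{\alpha_n-1}{it_n}\Big]\longrightarrow[r,\ad h].
\]
The left side belongs to the fixed subspace $\cS+\cB$, so $h$ satisfies \eqref{eq:tangent}. By Proposition~\ref{pr:tangent}, $h\in\cG\cap W=\{0\}$, a contradiction.
\end{proof}

We count components with the following theorem of Milnor \cite[Theorem~2]{Mil}: the common zero set in $\mathbb R^n$ of any number of polynomials of degree at most $k$ has at most $k(2k-1)^{n-1}$ connected components. Two pairs of subalgebras of $P$ are called \emph{conjugate} if a single unitary of $P$ conjugates one pair to the other.

\begin{proposition}\label{pr:count}
If $\dim P\le D$, the number of conjugacy classes of SRC pairs in $P$ is at most
\[
 \tfrac12D^2\,(D+1)^{2D}\,(8D^2)^{2D}.
\]
\end{proposition}

\begin{proof}
Fix matrix units in $P$. Every subalgebra is conjugate to one in standard block-diagonal form, whose matrix units are sums over pairwise disjoint sets of the fixed ones. Such an algebra is specified by giving each fixed matrix unit a label in $\{0,\dots,D\}$, with $0$ marking those not used. Thus there are at most $(D+1)^D$ standard subalgebras.

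Every SRC pair is conjugate to a pair $(B,vCv^*)$ with $B,C$ standard and $v\in\U(P)$. Put $d=\dim R(v)$, so that $1\le d\le\dim\cB\le D^2$. Right multiplication by $v$ carries $V_d(B,vCv^*)$ onto $V_d(B,C)$. By Theorem~\ref{th:component}, the component of $v$ in $V_d(B,C)$ is therefore $G_BvG_C$. For all $u$ in this double coset, $(B,uCu^*)$ is conjugate to $(B,vCv^*)$. So the conjugacy class is determined by $B$, $C$, $d$ and a component of $V_d(B,C)$.

The space $R(u)$ is the kernel of the linear map
\[
 \cB\longrightarrow\End(P)/\cS,\qquad T\longmapsto(\Ad u^*)\,T\,(\Ad u)+\cS .
\]
In fixed bases, its entries are polynomials of degree at most four in the $2\dim P$ real coordinates of $u$. The set $V_d(B,C)$ is defined by $u^*u=1$ and the vanishing of the real and imaginary parts of the minors of order $\dim\cB-d+1\le D^2$. Milnor's theorem, with $k=4D^2$, allows it at most $\frac12(8D^2)^{2D}$ components. Multiplying by the number of choices of $B$, $C$ and $d$ gives the result.
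\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fin}\,\textup{(i)}]
Choose a basis of $P$ consisting of products $bc$ with $b\in B$ and $c\in C$. For large $m$ the products $bu_mcu_m^*$ still form a basis, so $\mathcal C_m$ is nondegenerate and $(B,u_mCu_m^*)$ is an SRC pair.

Suppose that infinitely many of these pairs are not conjugate to $(B,C)$. By Proposition~\ref{pr:count}, a subsequence of those lies in a single class, say
\[
 B=g_mB_0g_m^*,\qquad u_mCu_m^*=g_mC_0g_m^*\qquad(g_m\in\U(P)).
\]
Any limit point of $(g_m)$ conjugates $(B_0,C_0)$ to $(B,C)$, which is a contradiction. Finally, conjugate pairs give isomorphic squares, because inner automorphisms preserve $\tau$ and the lower-left corner is the intersection of the pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fin}\,\textup{(ii)}]
For fixed $(P,\tau)$, the assertion follows from Proposition~\ref{pr:count} and the last sentence of the preceding proof. If $Z(B)\cap Z(P)=\C1$, then $B\subset P$ has only one normalized Markov trace, by the Perron--Frobenius theorem \cite[Ch.~2]{GHJ}. The square is then determined up to isomorphism by $P$ and the conjugacy class of $(B,C)$. There are finitely many matrix algebras of dimension at most $D$, so Proposition~\ref{pr:count} applies again.
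\end{proof}

\section{Higher relative commutants and Ocneanu rigidity}\label{sec:oc}

Let $N\subset M$ have finite principal graph $\Gamma$, with adjacency matrix $G$ and root $*$. Let $\ell$ be the largest odd distance from $*$ to a vertex. The index is one exactly when $\Gamma$ is a single edge. In that case there is only one standard invariant, so we assume $N\ne M$. Put
\[
 A_{i,j}=M_i'\cap M_j\qquad(-1\le i\le j),
\]
and let $e_{j+1}\in M_{j+1}$ be the projection of $L^2(M_j)$ onto $L^2(M_{j-1})$. We use three standard facts, each concerning a single subfactor.

\begin{enumerate}
\item[(a)] The tower $(A_{i,i+n})_{n\ge0}$ is the tower of path algebras of the principal graph if $i$ is odd, and of the dual principal graph if $i$ is even. The summands of $A_{i,j+1}$ outside the ideal $\spn A_{i,j}e_{j+1}A_{i,j}$ correspond to the vertices at distance $j+1-i$ from the root. Conjugation of bimodules matches the odd vertices of the two graphs and preserves their distance from the root. See \cite[\S4.6]{GHJ} and \cite[\S1.3]{Pa}.

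\item[(b)] The triple $M_j\subset M_{j+\ell}\subset M_{j+2\ell}$ is a basic construction \cite{PP88}. Its Jones projection $f_j$ satisfies $E_{M_{j+\ell}}(f_j)=[M:N]^{-\ell}1$.

\item[(c)] Let $L_i$ be the weak closure of $\bigcup_jA_{i,j}$ in the trace representation of the tower. Then $L_{-1}\supset L_0\supset L_1\supset\cdots$ is a Jones tunnel of $\mathrm{II}_1$ factors with Jones projections $e_1,e_2,\dots$, and $L_j'\cap L_i=A_{i,j}$. Consequently the isomorphism class of $L_0\subset L_{-1}$ determines the standard invariant of $N\subset M$. This is Popa's reconstruction theorem in finite depth; see \cite{Po} and \cite[\S\S1.4 and~5.3]{Pa}.
\end{enumerate}

\begin{proposition}\label{pr:standard}
The diagram
\begin{equation}\label{eq:standard}
 \left(\begin{array}{ccc}
 N'\cap M_\ell&\subset&N'\cap M_{2\ell}\\
 \cup&&\cup\\
 M'\cap M_\ell&\subset&M'\cap M_{2\ell}
 \end{array},\,\tau\right)
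\end{equation}
is an SRC square with $Z(B)\cap Z(P)=\C1$ and $\dim P=(G^{4\ell+2})_{*,*}$. Its isomorphism class determines the standard invariant of $N\subset M$.
\end{proposition}

\begin{proof}
We begin with a spanning identity, obtained as in \cite[Proposition~4.1]{HN}. By \textup{(a)}, neither graph has a vertex at distance $\ell+2$ or more from its root. So for $j\ge k+\ell$ we can write $1=\sum_a x_ae_{j+2}y_a$ with $x_a,y_a\in A_{k,j+1}$. Applying this operator to a vector $x\in M_{j+1}$ gives
\[
 x=\sum_a x_aE_{M_j}(y_ax).
\]
If $x$ commutes with $M_i$, where $i\le k$, then so does each $E_{M_j}(y_ax)$. Iterating, we obtain
\begin{equation}\label{eq:spanning}
 M_m=A_{k,m}\cdot M_j,\qquad A_{i,m}=A_{k,m}\cdot A_{i,j}
 \qquad(-1\le i\le k,\ \ k+\ell\le j\le m).
\end{equation}

Next let $i\in\{-1,0\}$ and $j\ge\ell$. We claim that
\begin{equation}\label{eq:rows}
 A_{i,j}\subset A_{i,j+\ell}\subset A_{i,j+2\ell}
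\end{equation}
is a basic construction with Jones projection $f_j$. By \textup{(b)}, the algebra $A_{i,j+2\ell}$ acts faithfully on $L^2(M_{j+\ell})$ by $M_i$--$M_j$ bimodule maps. These preserve the space $A_{i,j+\ell}$ of $M_i$-central vectors, and their restrictions to it are right $A_{i,j}$-linear. Restriction is injective because $A_{i,j+\ell}\cdot M_j=M_{j+\ell}$ by \eqref{eq:spanning}. Its image contains $A_{i,j+\ell}$ and the projection onto $A_{i,j}$, which is the restriction of $f_j$. This proves the claim, and \textup{(b)} shows that the trace is Markov.

The diagram \eqref{eq:standard} is a commuting square because $E_{M_\ell}(A_{i,2\ell})=A_{i,\ell}$ for $i=-1,0$. By \eqref{eq:rows} it has $P_1=A_{-1,3\ell}$, $e=f_\ell$ and $C_1=A_{0,3\ell}$. Since $B\subset M_\ell$, we have $A_{\ell,3\ell}\subset R$. Nondegeneracy and SRC now follow from two cases of \eqref{eq:spanning}:
\[
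 A_{-1,2\ell}=A_{0,2\ell}\cdot A_{-1,\ell},\qquad
 A_{0,3\ell}=A_{\ell,3\ell}\cdot A_{0,2\ell}.
\]
An element of $Z(B)\cap Z(P)$ is central in both $A_{-1,\ell}$ and $A_{-1,\ell+1}$. The Bratteli diagram of this inclusion is the connected graph $\Gamma$, so the element is a scalar. By \textup{(a)},
\[
 \dim P=\sum_v(G^{2\ell+1})_{*,v}^{\,2}=(G^{4\ell+2})_{*,*}.
\]

Finally, \eqref{eq:rows} shows that iterating the basic construction on \eqref{eq:standard} produces the inclusions $A_{0,n\ell}\subset A_{-1,n\ell}$ for all $n\ge1$, with their traces. The square therefore determines $L_0\subset L_{-1}$, and \textup{(c)} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oc}]
By Proposition~\ref{pr:standard} and Theorem~\ref{th:fin}\,\textup{(ii)}, with $D=(G^{4\ell+2})_{*,*}$, the squares \eqref{eq:standard} arising from $\Gamma$ fall into finitely many isomorphism classes. Each class determines the standard invariant.
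\end{proof}

\section{Quantitative estimates}\label{sec:quantitative}

Put $\beta(1)=1$ and $\beta(D)=(3D)^{6D}$ for $D\ge2$.

\begin{theorem}\label{th:quant-squares}
For a given $(P,\tau)$ with $\dim P\le D$, there are at most $\beta(D)$ SRC squares up to isomorphism. The same bound holds for the family of all SRC squares with $\dim P\le D$ and $Z(B)\cap Z(P)=\C1$.
\end{theorem}

\begin{proof}
For $D=1$ all four corners are $\C$, so let $D\ge2$. By the proof of Theorem~\ref{th:fin}\,\textup{(ii)}, it suffices to bound the total number of conjugacy classes of SRC pairs in all matrix algebras of dimension at most $D$. The block sizes of such an algebra form a composition of an integer at most $D$, so there are fewer than $2^D$ algebras. We have $\frac12D^2\le2^D$ and $D+1\le\frac32D$. Proposition~\ref{pr:count} therefore bounds the total by
\[
 4^D(D+1)^{2D}(8D^2)^{2D}=\big(16D^2(D+1)\big)^{2D}\le(24D^3)^{2D}\le(3D)^{6D}.\qedhere
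\]
\end{proof}

\begin{theorem}\label{th:quant-graph}
With $G$ and $\ell$ as in Section~\ref{sec:oc}, at most $\beta\big((G^{4\ell+2})_{*,*}\big)$ isomorphism classes of standard invariants have principal graph $\Gamma$.
\end{theorem}

\begin{proof}
Use Theorem~\ref{th:quant-squares} in place of Theorem~\ref{th:fin}\,\textup{(ii)} in the proof of Theorem~\ref{th:oc}.
\end{proof}

Since $4\ell+2\le6\ell$, and a closed walk can be lengthened by crossing an edge and returning, we have $(G^{4\ell+2})_{*,*}\le(G^{6\ell})_{*,*}$. Theorems~\ref{th:quant-squares} and~\ref{th:quant-graph} therefore imply the bounds of \cite[Theorems~6.1 and~6.3]{HN}.

\begin{thebibliography}{99}

\bibitem{AGP} T.~A. Azzouz, M.~Ghosh and S.~Palcoux, \emph{Local Ocneanu rigidity for separable algebra objects}, arXiv:2609.10440 (2026).

\bibitem{BN} D.~Bisch and R.~Nicoar\u a, \emph{Number-theoretic obstructions for commuting square subfactors}, arXiv:2611.40225 (2026).

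\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

\bibitem{GHJ} F.~M. Goodman, P.~de la Harpe and V.~F.~R. Jones, \emph{Coxeter Graphs and Towers of Algebras}, MSRI Publications 14, Springer, 1989.

\bibitem{HN} S.~Hall and R.~Nicoar\u a, \emph{A finiteness result for commuting squares and quantitative Ocneanu rigidity}, arXiv:2611.29535 (2026).

\bibitem{KS} L.~Kadison and K.~Szlach\'anyi, \emph{Dual bialgebroids for depth two ring extensions}, arXiv:math/0108067 (2001).

\bibitem{Mil} J.~Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem{N06} R.~Nicoar\u a, \emph{A finiteness result for commuting squares of matrix algebras}, J. Operator Theory \textbf{55} (2006), no.~2; arXiv:math/0404301.

\bibitem{Ni} R.~Nicoar\u a, \emph{A finiteness result for commuting squares with large second relative commutant}, available at \url{https://web.math.utk.edu/~nicoara/lattices.pdf}.

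\bibitem{PP86} M.~Pimsner and S.~Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

\bibitem{PP88} M.~Pimsner and S.~Popa, \emph{Iterating the basic construction}, Trans. Amer. Math. Soc. \textbf{310} (1988), 127--133.

\bibitem{MaxInj} S.~Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. \textbf{50} (1983), 27--48.

\bibitem{Orth} S.~Popa, \emph{Orthogonal pairs of $*$-subalgebras in finite von Neumann algebras}, J. Operator Theory \textbf{9} (1983), 253--268.

\bibitem{Po} S.~Popa, \emph{Classification of subfactors: the reduction to commuting squares}, Invent. Math. \textbf{101} (1990), 19--43.

\bibitem{Pa} S.~Popa, \emph{Classification of amenable subfactors of type II}, Acta Math. \textbf{172} (1994), 163--255.

\bibitem{St} D.~\c Stefan, \emph{The set of types of $n$-dimensional semisimple and cosemisimple Hopf algebras is finite}, J. Algebra \textbf{193} (1997), 571--580.

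\bibitem{Weil} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. (2) \textbf{80} (1964), 149--157.

\end{thebibliography}
\end{document}
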